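# The extension problem on symmetric spaces via the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papageorgiou proved that, on a symmetric space of noncompact type, the solution of the Caffarelli–Silvestre extension problem with bi-$K$-invariant $L^1$ data is asymptotic in $L^1$ to its mass times the fundamental solution. She also showed that this fails for general data. We give a short proof of both statements in every rank. Convergence follows from commutativity of convolution and the law of large numbers. Failure follows from a conserved quantity. No kernel estimates or spherical Fourier analysis are used. The proof also gives the improved rate $O(1/t)$ for compactly supported bi-$K$-invariant data.

## 1. Introduction

Let $G$ be a connected noncompact semisimple Lie group with finite centre. Let $K$ be a maximal compact subgroup and $X=G/K$. We identify functions on $X$ with right-$K$-invariant functions on $G$, and call a function *radial* if it is bi-$K$-invariant. Functions may be complex valued.

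Haar measure on $K$ has mass one, and Haar measure on $G$ induces the Riemannian volume of $X$. Since $G$ is unimodular,

$$
f*q(g)=\int_G f(y)\,q(y^{-1}g)\,dy=\int_G f(gz^{-1})\,q(z)\,dz,
\qquad \|f*q\|_1\le \|f\|_1\|q\|_1 .
$$

Fix $0<\sigma<1$. The extension problem is

$$
\Delta v+\frac{1-2\sigma}{t}\,\partial_t v+\partial_t^2v=0\quad(t>0),\qquad v(0,\cdot)=v_0 .
$$

As in [P1], its solution for $v_0\in L^1(X)$ is the one given by the Stinga–Torrea formula [ST]. That is, $v(t,\cdot)=v_0*Q_t^\sigma$, where

$$
Q_t^\sigma=\frac{t^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty h_u\,e^{-t^2/(4u)}\,\frac{du}{u^{1+\sigma}}
=\frac1{\Gamma(\sigma)}\int_0^\infty h_{t^2/(4r)}\;r^{\sigma-1}e^{-r}\,dr
\tag{1}
$$

and $h_u$ is the heat kernel of $X$. The second equality is the substitution $r=t^2/(4u)$. Throughout, $M=\int_Xv_0$.

We prove the main theorem of [P1], which is Theorem 1.1 there.

**Theorem 1 (Papageorgiou).** *For every such $X$ and every $0<\sigma<1$, the following hold.*

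**(a)** *If $v_0\in L^1(X)$ is radial, then*
$$\|v_0*Q_t^\sigma-MQ_t^\sigma\|_1\longrightarrow0\qquad(t\to\infty).$$

**(b)** *This fails in general for non-radial data. In fact, there is a nonnegative $v_0\in C_c^\infty(X)$ with*
$$\inf_{t>0}\|v_0*Q_t^\sigma-MQ_t^\sigma\|_1>0 .$$

The second part of [P1] concerns a different operator, the distinguished Laplacian, and is not treated here.

### Previous proofs

The proof in [P1] first locates the region where $Q_t^\sigma$ concentrates, using the bounds of Bhowmik and Pusti [BP]. It derives asymptotics for $Q_t^\sigma$ from the heat kernel asymptotics of Anker and Ji [AJ]. It then analyses the quotient $Q_t^\sigma(y^{-1}x)/Q_t^\sigma(x)$ in that region and concludes by density. The case of rank one and $\sigma=1/2$ is also treated in [P2].

The analogue for the heat equation is due to Vázquez [V] on real hyperbolic spaces, and to Anker, Papageorgiou and Zhang [APZ] in general. The latter paper obtains concentration of $h_u$ from sharp heat kernel bounds. It then uses either the Harish-Chandra expansion with a contour shift, or asymptotics of quotients of heat kernels. Cañizo, Gárriz and Marín [CGM] recently gave an entropy proof, with rates, on real hyperbolic spaces.

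Naik, Ray and Sarkar [NRS] pass from the heat equation to the fractional heat equation by subordination. The same step applies to (1). Combined with [APZ], it gives the shortest route to Theorem 1(a) that I know of in this literature, but all the difficulty then lies in the heat theorem.

### What is new

The contribution is the proof. We keep the subordination step, and we prove the heat theorem itself in a few lines (Lemma 2). Part (b) needs only Fubini's theorem in Iwasawa coordinates. Sections 3 and 4 contain the whole proof of Theorem 1, and rely only on the three textbook facts of Section 2.

Section 5 recovers the finer $L^1$ information in [P1] and improves its rate of convergence. It is not needed for Theorem 1.

### Origin of the ideas

It is classical that commutative random walks forget their starting point. See Choquet and Deny [CD], and the zero–two laws of Ornstein and Sucheston [OS] and Foguel [Fo]. The idea of permuting increments comes from the Hewitt–Savage proof of the Choquet–Deny theorem; see for example [SZ]. Lemma 2 turns this idea directly into a norm inequality, so we need neither a Liouville theorem nor a zero–two law.

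The use of the boundary in Section 4, and of amenability in Section 5, goes back to Furstenberg [Fu]. No theorem from these works is assumed.

## 2. Three standard facts

**(F1) The heat kernel.** Each $h_u$ is a strictly positive radial probability density. It is jointly continuous in $u>0$ and the space variable, and $h_u*h_{u'}=h_{u+u'}$.

Radiality expresses invariance under isometries. The other properties hold for the heat kernel of any complete connected manifold of at most exponential volume growth [Gr]. By (1), $Q_t^\sigma$ is also a radial probability density.

**(F2) Gelfand's lemma.** The radial functions in $L^1(G)$ form a commutative algebra under convolution [He, Ch. IV, §3].

We recall the reason. Let $\theta$ be the Cartan involution, and write $g=k\exp Y$ with $k\in K$ and $\theta Y=-Y$. Then $\theta(g)=kg^{-1}k$. So, on radial functions, composition with $\theta$ agrees with composition with inversion. The first operation preserves the order of a convolution and the second reverses it.

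**(F3) Iwasawa coordinates.** Let $G=KAN$ be an Iwasawa decomposition, and let $S$ be the solvable group $AN$. The map $(k,s)\mapsto ks$ is a diffeomorphism $K\times S\to G$, and

$$
\int_Gf(g)\,dg=\int_K\int_Sf(ks)\,ds\,dk ,
$$

where $ds$ is a **right** Haar measure on $S$ [He, Ch. I, §5].

The group $S$ is not unimodular. Indeed, for $H$ in the Lie algebra of $A$, the determinant of $\operatorname{Ad}(\exp H)$ on the Lie algebra of $S$ is $e^{2\langle\rho,H\rangle}$. Here $\rho\neq0$ is the half sum of the positive roots, counted with multiplicity.

## 3. Convergence for radial data

**Lemma 2.** *Let $w\in L^1(G)$ be radial, with $m=\int_Gw$. Let $Y_1,Y_2,\dots$ be independent random elements of $G$ with density $h_1$, and put*
$$Z_j=\frac{w(Y_j)}{h_1(Y_j)} .$$
*Then, for $n\ge2$,*

$$
\|w*h_{n-1}-m\,h_n\|_1\;\le\;\mathbb E\left|\frac{Z_1+\dots+Z_n}{n}-m\right| ,
\tag{2}
$$

*and the right side tends to $0$ as $n\to\infty$.*

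*Proof.* Let $F$ be a Borel function on $G$ with $|F|\le1$. The product $Y_1\cdots Y_n$ has density $h_1*\dots*h_1=h_n$, so

$$
\mathbb E\,F(Y_1\cdots Y_n)=\int_GF\,h_n .
$$

Inserting the factor $Z_j$ in the expectation replaces the $j$-th copy of $h_1$ by $w$. By (F2), the result does not depend on $j$:

$$
\mathbb E\big[Z_j\,F(Y_1\cdots Y_n)\big]
=\int_GF\cdot(h_1*\dots*w*\dots*h_1)
=\int_GF\cdot(w*h_{n-1}).
$$

Average over $j=1,\dots,n$ and subtract $m$ times the first identity. This gives

$$
\int_GF\cdot(w*h_{n-1}-m\,h_n)
=\mathbb E\left[\Big(\frac{Z_1+\dots+Z_n}{n}-m\Big)F(Y_1\cdots Y_n)\right].
$$

Taking the supremum of the modulus over $F$ proves (2).

The $Z_j$ are independent and identically distributed, with $\mathbb E|Z_j|=\|w\|_1<\infty$ and $\mathbb EZ_j=m$. So the right side of (2) tends to $0$ by the law of large numbers in $L^1$. (Explicitly, truncate at height $R$ and use the variance of the truncated mean. This gives the bound $R/\sqrt n+2\,\mathbb E\big[|Z_1|\mathbf 1_{|Z_1|>R}\big]$. Let $n\to\infty$ and then $R\to\infty$.) ∎

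**Proof of Theorem 1(a).** Put

$$
D(u)=\|v_0*h_u-Mh_u\|_1\le2\|v_0\|_1 .
$$

Lemma 2 with $w=v_0*h_1$ gives $D(n)\to0$ along the integers. The function $D$ is nonincreasing, because

$$
v_0*h_{u+u'}-Mh_{u+u'}=(v_0*h_u-Mh_u)*h_{u'} .
$$

Hence $D(u)\to0$ as $u\to\infty$. By (1) and Fubini's theorem,

$$
\|v_0*Q_t^\sigma-MQ_t^\sigma\|_1\le\frac1{\Gamma(\sigma)}\int_0^\infty D\Big(\frac{t^2}{4r}\Big)\,r^{\sigma-1}e^{-r}\,dr .
\tag{3}
$$

The right side tends to $0$ by dominated convergence. ∎

## 4. Failure for non-radial data

**Proof of Theorem 1(b).** For $f\in L^1(X)$, define a function on $K$ by

$$
Bf(k)=\int_Sf(ks)\,ds .
$$

By (F3), it is defined almost everywhere and $\|Bf\|_{L^1(K)}\le\|f\|_1$.

For every radial probability density $q$, we claim that

$$
Bq=1\qquad\text{and}\qquad B(f*q)=Bf .
\tag{4}
$$

The first identity holds because $q(ks)=q(s)$, so $Bq=\int_Sq\,ds=\int_Gq=1$. For the second, write $z=k's'$ in the convolution integral. Since $f$ is right-$K$-invariant and $q$ is left-$K$-invariant,

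$$
f*q(ks)=\int_Sf(ks\,s'^{-1})\,q(s')\,ds' .
$$

Integrating in $s$ and using the right invariance of $ds$ gives $B(f*q)=Bf$.

By (4), $B(v_0*Q_t^\sigma-MQ_t^\sigma)=Bv_0-M$. Therefore, for every $v_0\in L^1(X)$ and every $t>0$,

$$
\|v_0*Q_t^\sigma-MQ_t^\sigma\|_1\;\ge\;\|Bv_0-M\|_{L^1(K)} .
\tag{5}
$$

It remains to make the right side positive. Since $S$ is not unimodular, there are $a\in S$ and $c\ne1$ such that

$$
\int_S\phi(as)\,ds=c\int_S\phi(s)\,ds\qquad\text{for all }\phi\in C_c(S).
$$

Take a radial probability density $\psi\in C_c^\infty(G)$, and put $v_0(g)=\psi(ag)$. Then $v_0\in C_c^\infty(X)$ is nonnegative and $M=1$. The function $Bv_0$ is continuous, because $v_0$ is continuous with compact support. At the identity,

$$
Bv_0(e)=\int_S\psi(as)\,ds=c\ne1 .
$$

Thus $\|Bv_0-M\|_{L^1(K)}>0$. ∎

This completes the proof of Theorem 1.

## 5. Two complements

### A better rate

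For compactly supported radial data, [P1, Remark 1.2] gives the rate $O(t^{-\beta})$ for every $\beta<1/(\nu+2\sigma)$. Here $\nu\ge3$ is the dimension at infinity of $X$. Inserting the heat estimate $D(u)=O(u^{-1/2+\varepsilon})$ of [APZ] into (3) would give $O(t^{-1+2\varepsilon})$. Lemma 2 removes the $\varepsilon$ in every rank. On real hyperbolic spaces, the heat rate $u^{-1/2}$ was obtained in [CGM].

**Proposition 3.** *If $v_0\in L^1(X)$ is radial and compactly supported, there is a constant $C$ such that, for all $u,t>0$,*

$$
\|v_0*h_u-Mh_u\|_1\le \frac{C}{\sqrt u},
\qquad
\|v_0*Q_t^\sigma-MQ_t^\sigma\|_1\le \frac Ct .
$$

*Proof.* Suppose the function $w$ in Lemma 2 lies in $C_c(G)$. Since $h_1$ is continuous and positive, $\mathbb E|Z_1|^2=\int_G|w|^2/h_1$ is finite. By Cauchy–Schwarz and independence, (2) gives

$$
\|w*h_{n-1}-m\,h_n\|_1\le\frac1{\sqrt n}\Big(\int_G\frac{|w|^2}{h_1}\Big)^{1/2}.
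\tag{6}
$$

Take $\psi$ as in Section 4. Both $\psi$ and $v_0*\psi$ are radial and lie in $C_c(G)$. Their integrals are $1$ and $M$. Apply (6) to the two brackets in

$$
v_0*h_n-Mh_n=v_0*\big(h_n-\psi*h_{n-1}\big)+\big((v_0*\psi)*h_{n-1}-Mh_n\big).
$$

This gives $D(n)=O(n^{-1/2})$. Since $D$ is bounded and nonincreasing, $D(u)\le C_1u^{-1/2}$ for some $C_1$ and all $u>0$. The right side of (3) is then at most $2C_1\Gamma(\sigma+\tfrac12)/(\Gamma(\sigma)\,t)$. ∎

### The exact limit for arbitrary data

Write $g\in N\exp(A(g))K$. Passing from right to left Haar measure on $S$ gives

$$
Bf(k)=\int_Gf(g)\,e^{2\langle\rho,A(k^{-1}g)\rangle}\,dg .
$$

So $Bf$ is the Helgason–Fourier transform of $f$ at $i\rho$. The properties of $B$ proved in Section 4 are special cases of known properties of that transform; see [NRS, §2]. The following formula is obtained in [P1, §4.2], for continuous compactly supported data, from kernel asymptotics. It too can be proved without them.

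**Proposition 4.** *For every $v_0\in L^1(X)$,*

$$
\lim_{t\to\infty}\|v_0*Q_t^\sigma-MQ_t^\sigma\|_1=\|Bv_0-M\|_{L^1(K)} .
$$

*Proof.* We use one more standard fact, Reiter's property for solvable groups [BHV, Appendix G]. It provides absolutely continuous probability measures $\beta_j$ on $S$ such that, in total variation norm,

$$
\|\delta_s*\beta_j-\beta_j\|\to0\qquad\text{for every }s\in S .
$$

Let $f\in L^1(X)$. By (F3), as measures on $G$,

$$
f*\beta_j=\int_K\int_Sf(ks)\;\delta_k*\delta_s*\beta_j\;ds\,dk .
$$

Comparing $\delta_s*\beta_j$ with $\beta_j$, we get

$$
\|f*\beta_j\|_1\le\|Bf\|_{L^1(K)}+\int_K\int_S|f(ks)|\,\|\delta_s*\beta_j-\beta_j\|\,ds\,dk .
$$

The last term tends to $0$ as $j\to\infty$, by dominated convergence.

Let $m_K$ be the Haar probability measure of $K$. Then $q_j=m_K*\beta_j*h_1$ is a radial probability density. Since $f*m_K=f$, we have $f*q_j=f*\beta_j*h_1$. Therefore

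$$
\|f*h_u\|_1\le\|f*\beta_j\|_1+\|f\|_1\,\|h_u-q_j*h_u\|_1 .
$$

For fixed $j$, the last term tends to $0$ as $u\to\infty$, by Section 3. Letting $u\to\infty$ and then $j\to\infty$ gives

$$
\limsup_{u\to\infty}\|f*h_u\|_1\le\|Bf\|_{L^1(K)} .
$$

Now take $f=v_0*h_1-Mh_1$. By (4), $Bf=Bv_0-M$, so

$$
\limsup_{u\to\infty}D(u)\le\|Bv_0-M\|_{L^1(K)} .
$$

Inequality (3) and the boundedness of $D$ do not require radiality. They transfer this upper bound to $Q_t^\sigma$, by Fatou's lemma. The matching lower bound is (5). ∎
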